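\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}

\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\newcommand{\nt}{\stackrel{nt}{\to}}

\title{A short proof of the Agler--McCarthy theorem on asymptotic expansions of two variable Pick functions\footnote{MSC 32A70, 46E22}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agler and McCarthy showed that a Pick function of two variables has a real non-tangential expansion of order $2N-1$ at infinity exactly when it has a Nevanlinna representation that carries a Hankel vector moment sequence of size $N$. We give a short proof. Both directions come from one resolvent identity, and the step that is special to two variables is reduced to the fact that a non-zero polynomial cannot vanish to an order higher than its degree. The argument also covers the Loewner class in any number of variables.
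\end{abstract}

\section{Introduction}

Write $\Pi$ for the open upper half-plane. The Pick functions of $d$ variables are the holomorphic functions on $\Pi^d$ with non-negative imaginary part. This note gives a short proof of the theorem of J.~Agler and J.~E.~McCarthy \cite{am} that describes, for $d=2$, which of them have a real asymptotic expansion at infinity.

Throughout, $z \nt \infty$ means that $\|z\| \to \infty$ in a region $\{z \in \Pi^d : \|z\| \le c \min_j \im z_j\}$, where $c$ is arbitrary but fixed.

\subsection{One variable results}

The prototype is due to H.~Hamburger \cite{ham} and R.~Nevanlinna \cite{nev}; see \cite[Thm.~3.2.1]{akh}. We recall it only for comparison.

\begin{thm}\label{thm:hn}
Let $\rho_1,\dots,\rho_{2N-1}$ be real. A Pick function $F$ on $\Pi$ satisfies
\[
F(z) = \sum_{k=1}^{2N-1} \frac{\rho_k}{z^k} + o(|z|^{-(2N-1)}) \qquad \text{as } z \nt \infty
\]
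exactly when $F(z)=\int (t-z)^{-1}d\mu(t)$ for a positive measure $\mu$ on $\mathbb R$ with finite moments $\int t^k d\mu=-\rho_{k+1}$, $0 \le k \le 2N-2$.
\end{thm}

\subsection{Two variable results}

In two variables the measure is replaced by a pair of operators. Let $A$ be a self-adjoint operator, possibly unbounded, on a Hilbert space $\h$, let $Y$ be a positive contraction on $\h$, and let $\alpha \in \h$. Put $z_Y=z_1Y+z_2(1-Y)$. A formula
\begin{equation}\label{eq:rep}
h(z) = \ip{(A-z_Y)^{-1}\alpha}{\alpha}, \qquad z \in \Pi^2,
\end{equation}
is called a \emph{type I Nevanlinna representation} of $h$. Agler, R.~Tully-Doyle and N.~J.~Young proved the following.

\begin{thm}[\cite{aty}]\label{thm:aty}
If $h$ is a Pick function on $\Pi^2$ and $s\,h(is,is)$ stays bounded as $s \to +\infty$, then $h$ has a representation \eqref{eq:rep}.
\end{thm}

The monomials in $L^2(\mu)$ are replaced by vectors indexed by pairs $n=(n_1,n_2)$ of non-negative integers. We use the notation $|n|=n_1+n_2$, $z^n=z_1^{n_1}z_2^{n_2}$, $e_1=(1,0)$, $e_2=(0,1)$ and $I_N=\{n : 1 \le |n| \le N\}$. In particular $I_0$ is empty.

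\begin{defin}[\cite{am}]
Let $Y$ be a positive contraction and $A$ a symmetric operator on $\h$. Let $\alpha_n \in \h$ for $n \in I_N$, with $\alpha_n \in \dom A$ for $n \in I_{N-1}$. Then $(\{\alpha_n\}_{n \in I_N},Y,A)$ is a Hankel vector moment sequence (HVMS) of size $N$ if
\begin{align}
Y\alpha_{(0,l)} &= (1-Y)\alpha_{(l,0)} = 0, && 1 \le l \le N, \label{eq:edge}\\
A\alpha_n &= Y\alpha_{n+e_1}+(1-Y)\alpha_{n+e_2}, && n \in I_{N-1}. \label{eq:shift}
\end{align}
\end{defin}

We say that the representation \eqref{eq:rep} \emph{carries} an HVMS if the two have the same $A$ and $Y$, and $\alpha=\alpha_{e_1}+\alpha_{e_2}$. Our goal is the main theorem of \cite{am}.

\begin{thm}[Agler--McCarthy]\label{thm:main}
For a Pick function $h$ on $\Pi^2$ and $N \ge 1$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are real numbers $\rho_n$ such that
\begin{equation}\label{eq:exp}
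h(z) = \sum_{n \in I_{2N-1}} \frac{\rho_n}{z^n} + o(\|z\|^{-(2N-1)}) \qquad \text{as } z \nt \infty .
\end{equation}
\item[(ii)] $h$ has a representation \eqref{eq:rep} that carries an HVMS of size $N$.
\end{enumerate}
When they hold, every representation \eqref{eq:rep} of $h$ carries an HVMS of size $N$, and
\begin{equation}\label{eq:rho}
\rho_k = -\sum_{\substack{m+n=k \\ |m|=\lfloor |k|/2 \rfloor}} \ip{\alpha_n}{A\alpha_m}, \qquad k \in I_{2N-1},
\end{equation}
where $A\alpha_{(0,0)}$ is to be read as $\alpha$.
\end{thm}

The proof in \cite[Sections 2--4]{am} has three main parts, each with its own induction.

The first shows that certain vector moments are polynomials in $1/z_1$ and $1/z_2$ whenever the corresponding scalar moments are. It uses a fractional linear change of variables, division of operator polynomials, and the support of a spectral measure of $Y$. We replace it by a degree count, Lemma~\ref{lem:div}, which is the main new point of this note.

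The second expands the resolvent and estimates the remainder, first on rays and then, through ``proximity estimates'', on approach regions. We obtain the estimate on the whole region at once, by density (Lemma~\ref{lem:E}).

The third recovers the moments from \eqref{eq:exp}. It applies the spectral theorem to the operators $b_Y^{-1/2}Ab_Y^{-1/2}$, for $b_1,b_2>0$, and makes two further telescoping computations. J.~E.~Pascoe \cite{pas} gave a single telescoping formula for these operators and used it to study intermediate classes of regularity, taking Theorem~\ref{thm:main} as known. We avoid these operators altogether: we reuse the resolvent expansion, and appeal only to the definition of self-adjointness (Lemma~\ref{lem:dom}).

From \cite{am} we keep the idea of testing \eqref{eq:exp} on the rays $z=isb$, and two algebraic facts, Proposition~\ref{prop:rec} and Lemma~\ref{lem:id}, which we prove in a few lines each.

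Theorem~\ref{thm:main} is proved in Sections~\ref{sec:forms}--\ref{sec:nec}. The only result quoted there is Theorem~\ref{thm:aty}, which is also the starting point of \cite{am}. Section~\ref{sec:d} treats $d$ variables. For completeness, Section~\ref{sec:models} recalls how Theorem~\ref{thm:aty} follows from Agler's decomposition \cite{ag}.

\section{Hankel Vector Moment Sequences and Forms}\label{sec:forms}

A \emph{form of degree $l$} will mean a function $\sum_{|n|=l} z^{-n}c_n$, with coefficients $c_n$ in $\mathbb C$ or in $\h$. Let $Q=(0,\infty)^2$. For $b \in Q$ we have $b_Y \ge \min(b_1,b_2)>0$.

A Laurent polynomial is determined by its values on $Q$. Hence a scalar form that is real on $Q$ has real coefficients. Also, the coefficients of an $\h$-valued form lie in the linear span of its values on $Q$, since a linear functional that annihilates these values annihilates the coefficients.

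Fix $A$, $Y$ and $\alpha$ as in \eqref{eq:rep}. Given $\h$-valued functions $p_1,\dots,p_N$, all but the last with values in $\dom A$, we shall always write
\[
q_0=\alpha, \qquad q_l=Ap_l \quad (1 \le l<N).
\]

\begin{prop}\label{prop:rec}
Let $p_l(z)=\sum_{|n|=l}z^{-n}\alpha_n$ for $1 \le l \le N$, where $\alpha_n \in \dom A$ for $n \in I_{N-1}$. Then $(\{\alpha_n\},Y,A)$ is an HVMS with $\alpha=\alpha_{e_1}+\alpha_{e_2}$ if and only if
\begin{equation}\label{eq:rec}
z_Y\,p_l(z)=q_{l-1}(z), \qquad 1 \le l \le N.
\end{equation}
\end{prop}

\begin{proof}
The left side of \eqref{eq:rec} is
\[
\frac{z_1}{z_2^l}\,Y\alpha_{(0,l)}+\frac{z_2}{z_1^l}\,(1-Y)\alpha_{(l,0)}
+\sum_{|m|=l-1}\frac{Y\alpha_{m+e_1}+(1-Y)\alpha_{m+e_2}}{z^m}.
\]
So \eqref{eq:rec} amounts to \eqref{eq:edge}, \eqref{eq:shift} and $\alpha=Y\alpha_{e_1}+(1-Y)\alpha_{e_2}$. Given \eqref{eq:edge}, the last equation says that $\alpha=\alpha_{e_1}+\alpha_{e_2}$.
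\end{proof}

To build an HVMS we must therefore divide a form by $z_Y$. The quotient need not be a form: if $Y=\frac12$, then $z_Y^{-1}=2/(z_1+z_2)$. The next lemma shows that one scalar function decides the matter. Its proof uses a principle familiar from the Rayleigh--Ritz method and from Wigner's $2n+1$ rule in perturbation theory: the error in an energy is quadratic in the error in the trial vector.

\begin{lem}\label{lem:div}
Let $l \ge 1$ and let $q$ be an $\h$-valued form of degree $l-1$. Suppose that $r(b)=\ip{b_Y^{-1}q(b)}{q(b)}$ agrees on $Q$ with a form of degree $2l-1$. Then $q(z)=z_Y\,p(z)$ for a form $p$ of degree $l$.
\end{lem}

\begin{proof}
Use the real coordinates $w=(1/b_1,1/b_2)$ on $Q$, so that forms become homogeneous polynomials. The function $f=b_Y^{-1}q$ is smooth in $w$. Let $p$ be its Taylor polynomial of degree $l$ at $w=(1,1)$. Then
\begin{align*}
w_1w_2\ip{b_Y(f-p)}{f-p}
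&= w_1w_2\bigl(r-2\re\ip{q}{p}\bigr)\\
&\qquad +\ip{(w_2Y+w_1(1-Y))p}{p}.
\end{align*}
The right side is a polynomial in $w$ of degree at most $2l+1$. The left side is $O(\|w-(1,1)\|^{2l+2})$. So both sides vanish identically, and since $b_Y>0$ we get $f=p$ on $Q$. As $f$ is homogeneous of degree $l$ in $w$, the polynomial $p$ is a form of degree $l$. The identity $b_Yp(b)=q(b)$ between Laurent polynomials extends from $Q$ to all $z$.
\end{proof}

\section{From HVMSs to Asymptotic Expansions}\label{sec:suf}

\begin{thm}\label{thm:suf}
If $h$ has a representation \eqref{eq:rep} that carries an HVMS of size $N$, then the numbers \eqref{eq:rho} are real, and \eqref{eq:exp} holds with these coefficients.
\end{thm}

We need two lemmas. They apply to any representation \eqref{eq:rep}, and will be used again in Section~\ref{sec:nec}.

Suppose that $z$ or $\bar z$ is in $\Pi^2$, and put $\delta=\min_j|\im z_j|$. For $x \in \dom A$ we have $|\im\ip{(A-z_Y)x}{x}| \ge \delta\|x\|^2$. Thus the closed operator $A-z_Y$ and its adjoint $A-\bar z_Y$ are both bounded below by $\delta$, and we may define
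\[
G(z)=(A-z_Y)^{-1}, \qquad E(z)=1+G(z)z_Y .
\]
Then $\|G(z)\| \le 1/\delta$, $G(z)^*=G(\bar z)$, and
\begin{equation}\label{eq:EGA}
E(z)x=G(z)Ax \qquad \text{for } x \in \dom A.
\end{equation}

\begin{lem}\label{lem:E}
For every $x \in \h$, $E(z)x \to 0$ as $z \nt \infty$.
\end{lem}

\begin{proof}
On an approach region $\|G(z)\| \le c/\|z\|$. So $E(z)$ is uniformly bounded there, and by \eqref{eq:EGA} it tends to $0$ on the dense set $\dom A$.
\end{proof}

For $\h$-valued functions $f$ and $g$, write $[f,g](z)=\ip{f(z)}{g(\bar z)}$. Then $[Gf,g]=[f,Gg]$, and $[Af,g]=[f,Ag]$ when both sides are defined. Given a solution of \eqref{eq:rec}, put
\begin{equation}\label{eq:r}
r_{2l-1}=[p_l,q_{l-1}] \quad (1 \le l \le N), \qquad r_{2l}=[p_l,q_l] \quad (1 \le l<N).
\end{equation}

\begin{lem}\label{lem:id}
Let $z \in \Pi^2$. Suppose that the functions $p_1,\dots,p_N$, which need not be forms, satisfy \eqref{eq:rec} at the points $z$ and $\bar z$. Then, at $z$,
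\[
h=-\sum_{k=1}^{2N-1}r_k+[Ep_N,q_{N-1}].
\]
\end{lem}

\begin{proof}
By \eqref{eq:rec} and the definition of $E$, we have $Gq_{l-1}=Ep_l-p_l$. Hence
\[
[Gq_{l-1},q_{l-1}]=-r_{2l-1}+[Ep_l,q_{l-1}].
\]
If $l<N$, then $Ep_l=Gq_l$ by \eqref{eq:EGA}, and so
\[
[Ep_l,q_{l-1}]=[q_l,Gq_{l-1}]=[q_l,Gq_l-p_l]=-r_{2l}+[Gq_l,q_l].
\]
Start from $h=[Gq_0,q_0]$ and apply these two equations alternately.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
Apply Lemma~\ref{lem:id} to the forms in Proposition~\ref{prop:rec}. By \eqref{eq:r}, each $-r_k$ is a form of degree $k$, with coefficients given by \eqref{eq:rho}. These are real, because
\[
r_{2l-1}(b)=\ip{p_l(b)}{b_Yp_l(b)} \quad \text{and} \quad r_{2l}(b)=\ip{p_l(b)}{Ap_l(b)}
\]
are real for $b \in Q$. The remainder is
\[
[Ep_N,q_{N-1}](z)=\sum_{|n|=N,\ |m|=N-1}\frac{\ip{E(z)\alpha_n}{A\alpha_m}}{z^{m+n}}.
\]
On an approach region $|z_j| \ge \|z\|/c$, so this is $o(\|z\|^{-(2N-1)})$ by Lemma~\ref{lem:E}.
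\end{proof}

\section{From Asymptotic Expansions to HVMSs}\label{sec:nec}

\begin{thm}\label{thm:nec}
If $h$ satisfies \eqref{eq:exp} with real $\rho_n$, then every representation \eqref{eq:rep} of $h$ carries an HVMS of size $N$.
\end{thm}

The one further ingredient is a test for membership of $\dom A$. It is a variant of the standard fact that a vector lies in $\dom A$ if the Yosida approximants of $A$ are bounded on it.

\begin{lem}\label{lem:dom}
Let $b \in Q$ and $x \in \h$. If $\re\ip{E(isb)x}{b_Yx}=O(s^{-2})$ as $s \to +\infty$, then $x \in \dom A$.
\end{lem}

\begin{proof}
Put $\varepsilon_s=E(isb)x$ and $u_s=x-\varepsilon_s=-is\,G(isb)b_Yx$. Then $u_s \in \dom A$ and $Au_s=-is\,b_Y\varepsilon_s$. Since $\ip{Au_s}{u_s}$ is real, $\re\ip{b_Y\varepsilon_s}{x-\varepsilon_s}=0$. Therefore
\[
\ip{b_Y\varepsilon_s}{\varepsilon_s}=\re\ip{\varepsilon_s}{b_Yx}=O(s^{-2}).
\]
So $\|\varepsilon_s\|=O(1/s)$. Hence $u_s \to x$, while $\|Au_s\|$ stays below a constant $C$. For $y \in \dom A$ we get $|\ip{Ay}{x}|=\lim|\ip{y}{Au_s}| \le C\|y\|$. Thus $x \in \dom A^*=\dom A$.
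\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $H_k(z)=\sum_{|n|=k}\rho_nz^{-n}$. For each $b \in Q$, \eqref{eq:exp} gives
\begin{equation}\label{eq:ray}
h(isb)=\sum_{k=1}^{2N-1}\frac{H_k(b)}{(is)^k}+o(s^{-(2N-1)}) \qquad \text{as } s \to +\infty .
\end{equation}
We construct the forms required by Proposition~\ref{prop:rec} one at a time. Let $1 \le l \le N$. Suppose that we have forms $p_j$ of degree $j$, for $1 \le j<l$, which have coefficients in $\dom A$ and satisfy the first $l-1$ equations of \eqref{eq:rec}. (For $l=1$ nothing is assumed.) Then $q_{l-1}$ is a form of degree $l-1$.

Fix $b \in Q$ and put $x=b_Y^{-1}q_{l-1}(b)$. On the line $z=\lambda b$, $\lambda \in \mathbb C\setminus\{0\}$, the function $\lambda^{-l}x$ solves the $l$-th equation of \eqref{eq:rec}. So Lemma~\ref{lem:id} applies at $z=isb$ with $l$ in place of $N$, and by homogeneity it reads
\begin{equation}\label{eq:ray2}
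h(isb)=-\sum_{k=1}^{2l-1}\frac{r_k(b)}{(is)^k}+\frac{\ip{E(isb)x}{b_Yx}}{(is)^{2l-1}}.
\end{equation}
The last numerator tends to $0$ by Lemma~\ref{lem:E}. Comparing with \eqref{eq:ray}, we find that $r_k(b)=-H_k(b)$ for $k \le 2l-1$. The case $k=2l-1$ says that
\[
\ip{b_Y^{-1}q_{l-1}(b)}{q_{l-1}(b)}=-H_{2l-1}(b).
\]
As $b \in Q$ was arbitrary, Lemma~\ref{lem:div} provides a form $p_l$ of degree $l$ with $z_Yp_l=q_{l-1}$. If $l=N$, we are done.

If $l<N$, it remains to show that the coefficients of $p_l$ are in $\dom A$. Cancelling the first $2l-1$ terms of \eqref{eq:ray} and \eqref{eq:ray2} leaves
\[
\ip{E(isb)x}{b_Yx}=\frac{H_{2l}(b)}{is}+O(s^{-2}).
\]
Since $H_{2l}(b)$ is real, Lemma~\ref{lem:dom} shows that $p_l(b)=x \in \dom A$. This holds for all $b \in Q$, and the coefficients of $p_l$ are linear combinations of these values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
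If (i) holds, then $s\,h(is,is)$ is bounded for large $s$. So $h$ has a representation by Theorem~\ref{thm:aty}, and every representation carries an HVMS of size $N$ by Theorem~\ref{thm:nec}. Theorem~\ref{thm:suf} gives the converse. It also gives \eqref{eq:rho}, because \eqref{eq:ray} shows that $h$ determines the coefficients in \eqref{eq:exp}.
\end{proof}

\section{More variables}\label{sec:d}

The \emph{Loewner class} on $\Pi^d$ consists of the holomorphic functions $h$ for which there are maps $v^j$ from $\Pi^d$ to Hilbert spaces $\M_j$ with
\begin{equation}\label{eq:agler}
h(z)-\overline{h(w)}=\sum_{j=1}^d(z_j-\bar w_j)\ip{v^j(z)}{v^j(w)}, \qquad z,w \in \Pi^d.
\end{equation}
In $d$ variables, let $Y=(Y_1,\dots,Y_d)$ be positive operators with sum $1$, and put $z_Y=\sum_j z_jY_j$. Define an HVMS by replacing \eqref{eq:edge} and \eqref{eq:shift} with
\[
Y_j\alpha_n=0 \quad (n \in I_N,\ n_j=0), \qquad
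A\alpha_n=\sum_{j=1}^d Y_j\alpha_{n+e_j} \quad (n \in I_{N-1}).
\]

\begin{thm}
With these conventions, Theorem~\ref{thm:main} holds for every $h$ in the Loewner class on $\Pi^d$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:aty} holds for this class (\cite{aty}, or Section~\ref{sec:models}). Proposition~\ref{prop:rec} follows as before from
\[
z_Yp_l(z)=\sum_j\sum_{|n|=l,\ n_j=0}\frac{z_j}{z^n}\,Y_j\alpha_n
+\sum_{|m|=l-1}\frac1{z^m}\sum_jY_j\alpha_{m+e_j},
\]
in which the monomials are distinct. The only other place where we used $d=2$ is Lemma~\ref{lem:div}.

In its proof, now with $Q=(0,\infty)^d$, freeze all the coordinates but $w_j$. Let $p$ be the Taylor polynomial of $f$ of degree $l$ at $w_j=1$, and multiply by $w_j$ instead of $w_1w_2$. As $w_jb_Y$ is affine in $w_j$, the same degree count gives $f=p$. So $f$ is a polynomial of degree at most $l$ in each $w_j$ separately. Lagrange interpolation in one variable after another shows that $f$ is a polynomial in $w$, and the proof ends as before.
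\end{proof}

\section{Models}\label{sec:models}

Agler \cite{ag} proved that every Pick function on $\Pi^2$ satisfies \eqref{eq:agler}; this half-plane version of his theorem is stated in \cite[Section 1]{aty}. We recall how Theorem~\ref{thm:aty} follows from \eqref{eq:agler}, for any $d$. The argument is not new, and follows \cite[Section 8]{am}.

\begin{proof}[Proof of Theorem~\ref{thm:aty}]
Let $\M$ be the closed span of the vectors $v_z=\bigoplus_jv^j(z)$, and let $Y_j$ be the compression to $\M$ of the projection onto $\M_j$. Then
\begin{equation}\label{eq:model}
h(z)-\overline{h(w)}=\ip{z_Yv_z}{v_w}-\ip{v_z}{w_Yv_w}.
\end{equation}
Take $w=(is,\dots,is)$. Setting $z=w$ shows that $\|sv_w\|^2=s\im h(w)$, which is bounded for large $s$. So $-isv_w$ has a weak limit $\alpha$ along some sequence $s \to \infty$, and in the limit \eqref{eq:model} becomes $h(z)=\ip{v_z}{\alpha}$. Substituting this in \eqref{eq:model} gives
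\[
\ip{z_Yv_z+\alpha}{v_w}=\ip{v_z}{w_Yv_w+\alpha}, \qquad z,w \in \Pi^d.
\]
Since the span of the $v_w$ is dense in $\M$, it follows that $Bv_z=z_Yv_z+\alpha$ extends to a well-defined symmetric operator on that span. The operator $B\oplus(-B)$ has equal deficiency indices, so it has a self-adjoint extension $A$ on $\M\oplus\M$. Identify $\M$ with the first summand, and replace $Y_j$ by $Y_j\oplus Y_j$. Then $(A-z_Y)v_z=\alpha$, and $h(z)=\ip{v_z}{\alpha}$ is \eqref{eq:rep}.
\end{proof}

\end{document}
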